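\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\begin{document}

\begin{center}
{\bf\large ON GENERIC UNIQUENESS OF RECOVERING STURM--LIOUVILLE OPERATORS WITH AN ARBITRARY DELAY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} Borg's two-spectra theorem holds for the expression $-y''(x)+q(x)y(x-a)$ on $(0,\pi)$ when
$a\ge2\pi/5,$ and the counterexamples of Djuri\'c and Buterin show that it fails for every smaller positive
delay. We decide, for all $a,$ whether this failure is exceptional. The answer depends on the boundary
condition at zero. For a Robin condition, in particular the Neumann one, the two spectra determine a generic
potential among all square-integrable ones for {\it every} $a\in(0,\pi)$: the exceptions lie in countably
many analytic hypersurfaces. For the Dirichlet condition, this is true {\it if and only if} $a\ge\pi/3.$ For
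$a<\pi/3$ and any $m,$ there is an open set of potentials each of which shares both spectra with at least $m$
others, but one eigenvalue of a third problem restores generic uniqueness. Finally, on any bounded set of
potentials, uniqueness holds without exceptions for all sufficiently small delays.

\bigskip
{\large\bf 1. Introduction}
\bigskip

Let $a\in(0,\pi),$ and let $q\in L_2(a,\pi)$ be a complex-valued function extended by zero to $(0,a).$ For
$j=0,1,$ consider the boundary value problem
\begin{equation}\label{1}
-y''(x)+q(x)y(x-a)=\lambda y(x),\quad 0<x<\pi,
\end{equation}
\begin{equation}\label{2}
U(y)=y^{(j)}(\pi)=0.
\end{equation}
As in \cite{DB21-2}, we distinguish {\it Case 1}, where $U(y)=y(0),$ and {\it Case 2}, where
$U(y)=y'(0)-hy(0)$ with $h\in{\mathbb C}.$ The eigenvalues $\lambda_{n,j}$ are counted with their
multiplicities as zeros of the characteristic function.

\smallskip
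{\bf Inverse Problem 1.} Recover $q$ from the two spectra $\{\lambda_{n,0}\}_{n\ge1}$ and
$\{\lambda_{n,1}\}_{n\ge1}.$

\smallskip
Potentials with the same pair of spectra are called {\it iso-bispectral}. For $a=0,$ they must coincide by
Borg's theorem \cite{B}, which is also valid for complex potentials \cite{Kar, BK19}. The central question
for operators with delay has been how much of this theorem survives for $a>0.$ It survives completely for
$a\ge\pi/2$ (see \cite{ButYur19}) and for $a\in[2\pi/5,\pi/2)$ \cite{BondYur18, VPV19}. Djuri\'c and Buterin
then found one-parameter families of iso-bispectral potentials for $a\in[\pi/3,2\pi/5),$ first in Case~1
\cite{DB21} and next in Case~2 with $h=0$ \cite{DB21-2}. They extended both constructions to $a\in(0,\pi/3)$
in \cite{DB22}. They also asked for conditions that guarantee uniqueness and for a description of
iso-bispectral sets, with emphasis on small delays (see \cite[Remark~1]{DB21} and \cite[Section~1]{DB21-2}).

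These counterexamples are special: each requires a certain compact operator to have the eigenvalue $1$ or
$-1.$ They leave open whether the spectra determine a typical potential. For $a\ge\pi/3,$ this is a matter of
the Fredholm alternative. For $a<\pi/3,$ the problem no longer reduces to a linear equation, and the degree
of its nonlinearity grows without bound as $a\to0.$ In this range, to our knowledge, uniqueness among all
square-integrable potentials has been proved only for $q=0$ (see \cite{FrYur12}).

Here we settle the question for all delays and both types of boundary conditions. The two cases behave
differently for $a<\pi/3,$ and the reason is a single number. It was observed in \cite[Remark~2]{DB21} that
the integral of $q$ enters the characteristic functions as a separate parameter in Case~2 but not in Case~1.
For $a\ge\pi/2,$ this only adds a solvability condition \cite[Theorem~3]{BV}. We show that, for $a<\pi/3,$
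this number generically singles out one solution of the nonlinear equation of the inverse problem. In Case~1,
where it gives no further information, non-uniqueness can persist under all small perturbations of the
potential.

\bigskip
{\large\bf 2. The main results}
\bigskip

We call a subset of $L_2(a,\pi)$ {\it thin} if it is covered by countably many sets $\{q\in V:f(q)=0\},$
where $V$ is a domain in $L_2(a,\pi)$ and $f\not\equiv0$ is a holomorphic function on $V.$ A property holds
for {\it generic} $q$ if it holds outside a thin set.

\smallskip
{\bf Remark 1.} This implies the usual forms of genericity. A holomorphic function on a domain is zero if, at
some point, it vanishes together with all its derivatives along a complete system of vectors. Hence, a thin
set meets each of the spaces $L_2(a,\pi),$ $W_2^k[a,\pi],$ $C^\infty[a,\pi],$ real or complex, in a set of
the first category in that space. For the same reason, given an orthonormal basis $\{e_n\},$ a thin set is
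covered by countably many sets $\{g=0,\ \partial_{e_n}g\ne0\}$ with $g$ holomorphic. Such a set has at most
countably many points on each line parallel to $e_n.$ By Fubini's theorem, a random potential
$\sum\xi_ne_n\in L_2(a,\pi)$ with independent non-atomic coefficients avoids any given thin set almost
surely.

\smallskip
Our first result is a generic Borg theorem for an arbitrary delay.

\smallskip
{\bf Theorem 1. }{\it In Case~2, fix any $a\in(0,\pi)$ and $h\in{\mathbb C}.$ For generic $q,$ the following
is true. If $\tilde a\in(0,\pi),$ $\tilde h\in{\mathbb C}$ and $\tilde q\in L_2(\tilde a,\pi)$ generate the
same two spectra as $a,$ $h$ and $q,$ then $\tilde a=a,$ $\tilde h=h$ and $\tilde q=q.$}

\smallskip
The statement is global: $\tilde q$ is not assumed to be generic, close to $q,$ or subject to a norm bound.
By \cite{DB21-2, DB22}, the word ``generic'' cannot be omitted when $h=0$ and $a<2\pi/5.$ For the Dirichlet
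condition, a new critical value of the delay appears.

\smallskip
{\bf Theorem 2. }{\it In Case~1, the two spectra determine a generic potential if and only if $a\ge\pi/3.$
Moreover, for any $a\in(0,\pi/3)$ and $m\in{\mathbb N},$ there is an open ball in $L_2(a,\pi),$ centered at a
real-valued function, in which every $q$ is iso-bispectral to at least $m$ other potentials. If $q$ is
real-valued, they can be chosen real-valued.}

\smallskip
Nevertheless, generically only one number is missing. Fix $j\in\{0,1\},$ and denote by ${\cal L}_{1,j}(a,q)$
the problem for equation (\ref{1}) with the boundary conditions $y'(0)=y^{(j)}(\pi)=0.$

\smallskip
{\bf Theorem 3. }{\it In Case~1, fix any $a\in(0,\pi).$ For generic $q,$ each bounded subset of $L_2(a,\pi)$
contains only finitely many potentials iso-bispectral to $q.$ Furthermore, if $\tilde q$ is iso-bispectral to
$q$ and the problems ${\cal L}_{1,j}(a,q)$ and ${\cal L}_{1,j}(a,\tilde q)$ have at least one common
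eigenvalue, then $\tilde q=q.$}

\smallskip
The last theorem reconciles non-uniqueness for all small $a>0$ with uniqueness for $a=0.$

\smallskip
{\bf Theorem 4. }{\it Consider Case~1, or Case~2 with a fixed $h.$ For each $R>0,$ there is $a_0>0$ such
that, for $a\in(0,a_0),$ any two iso-bispectral potentials with $L_2$-norms at most $R$ coincide.}

\smallskip
Theorems~1 and~3 are proved together. If uniqueness failed outside every thin set, then a second potential
could locally be chosen as a holomorphic function $\tilde q=T(q)$ (Proposition~7). We show that any such $T$
is the identity (Proposition~6). Here the delay helps: two perturbations of $q$ do not interact when they are
less than $a$ apart, whereas the derivative of $T$ creates shifted copies of them, which do interact unless
$\tilde q=q.$

For $a<\pi/3,$ the proof gives no explicit description of the exceptional set. We also leave open whether a
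generic iso-bispectral set in Case~1 is then infinite.

\bigskip
{\large\bf 3. The proofs}
\bigskip

To allow rescaling, we replace $\pi$ by an arbitrary length $L>a.$ Put $X=L_2(a,L),$ extend its elements by
zero to the real line, and denote
$$
\sigma_q(x)=\int_{-\infty}^x q(t)\,dt,\qquad K_q(x)=\int_x^\infty q(t)\,dt,\qquad \omega(q)=\int_a^L q(t)\,dt.
$$
Let $\varphi$ solve (\ref{1}) with $\varphi(0)=0,$ $\varphi'(0)=1$ in Case~1 and with $\varphi(0)=1,$
$\varphi'(0)=h$ in Case~2. Let $\varphi_0$ be this solution for $q=0.$ Put $\lambda=\rho^2,$
$s(x)=\rho^{-1}\sin\rho x,$ $q^{\otimes k}=q(t_1)\cdots q(t_k)$ and
$$
D_k=\{t\in{\mathbb R}^k:\ r_1,\ldots,r_k\ge0,\ t_k\le L\},\qquad r_i=t_i-t_{i-1}-a,\quad t_0=0.
$$
Iterating the equation $\varphi(x)=\varphi_0(x)+\int_a^xs(x-t)q(t)\varphi(t-a)\,dt,$ we obtain the
characteristic functions
\begin{equation}\label{Delta}
\Delta_j(\lambda)=\varphi^{(j)}(L)=\varphi_0^{(j)}(L)+\sum_{k\ge1}\int_{D_k}\varphi_0(r_1)s(r_2)\cdots
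s(r_k)\,s^{(j)}(L-t_k)\,q^{\otimes k}\,dt.
\end{equation}
The sum is finite, since $D_k$ is empty for $ka>L.$

Set $\theta=-1,$ $h=0$ in Case~1 and $\theta=1$ in Case~2. Let ${\bf1}_r$ be the indicator of $[0,r],$ let
$\delta_r$ be the unit mass at $r,$ and consider the measure $m_r=\delta_r+\theta\delta_0+2h{\bf1}_r.$ Define
a map $W:X\to X$ by
\begin{equation}\label{W}
W(q)(x)=q(x)+2hK_q(x)+\sum_{k\ge2}\int_{D_k}\big(m_{r_1}*{\bf1}_{r_2}*\cdots*{\bf1}_{r_k}\big)
\Big(x-\frac{(k+1)a}2\Big)\,q^{\otimes k}\,dt.
\end{equation}
The $k$-th kernel in this sum is bounded by $(2+2|h|L)L^{k-2}$ and vanishes unless
\begin{equation}\label{supp}
\frac{(k+1)a}2\le x\le t_k-\frac{(k-1)a}2.
\end{equation}
For $L=\pi,$ $a\ge\pi/3$ and $h=0,$ the function $W(q)$ is the function $w_\nu$ of \cite{DB21, DB21-2}.

\smallskip
{\bf Proposition 1. }{\it Potentials $q$ and $\tilde q$ are iso-bispectral if and only if
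$W(q)=W(\tilde q)$ and $\omega(q)=\omega(\tilde q).$ In Case~1, the second equality follows from the first.
In Case~2, the spectra also determine $h,$ and they determine $a$ if $\omega(q)\ne0.$}

\smallskip
{\it Proof.} The functions $\Delta_j$ are entire of order $1/2,$ and their leading asymptotic terms as
$\lambda\to-\infty$ do not depend on $a,$ $h,$ $q.$ So they are determined by their zeros. Specifying both of
them is equivalent to specifying $F(\rho)=e^{i\rho L}(\Delta_1(\rho^2)-i\rho\Delta_0(\rho^2)).$ Put
$c=2i\rho,$ $F_0=1$ in Case~1 and $c=2,$ $F_0=h-i\rho$ in Case~2. We have
$$
s'(x)-i\rho s(x)=e^{-i\rho x},\qquad e^{i\rho r}s(r)=\int_0^re^{2i\rho x}\,dx,\qquad
c\,e^{i\rho r}\varphi_0(r)=\int e^{2i\rho x}\,dm_r(x).
$$
Since $t_k=ka+r_1+\ldots+r_k,$ formula (\ref{Delta}) gives
\begin{equation}\label{F}
c\,e^{i\rho a}(F(\rho)-F_0)=\theta\omega(q)e^{2i\rho a}+\int_a^LW(q)(x)e^{2i\rho x}\,dx.
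\end{equation}
The integral tends to zero as $\rho\to+\infty,$ so the first assertion follows from uniqueness for the
Fourier transform. In Case~1, setting $\rho=0$ yields $\omega(q)=\int W(q)\,dx.$ In Case~2, we have
$2(F(\rho)+i\rho)=2h+\omega(q)e^{i\rho a}+o(1)$ as $\rho\to+\infty,$ which proves the last assertion.
$\hfill\Box$

\smallskip
Since the kernels in (\ref{W}) are bounded, $W-I$ is a continuous polynomial map taking weakly convergent
sequences to norm convergent ones, and $W'(q)-I$ is a Hilbert--Schmidt operator. Here $W'$ is the Fr\'echet
derivative. We call $q$ {\it regular} if $W'(q)$ is invertible, and denote the set of regular potentials by
${\cal R}.$ Its complement is the zero set of the entire function $\det_2W'(q)$ (see
\cite[Chapter~9]{Sim}). Also $0\in{\cal R},$ because $W'(0)-I$ is a Volterra operator. Removing the zeros of
a nontrivial holomorphic function does not disconnect a domain. Thus, ${\cal R}$ is a domain with a thin
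complement.

Any two coordinates of a point of $D_k$ are at least $a$ apart. Therefore,
\begin{equation}\label{short}
W(q+v)=W(q)+W'(q)v\quad\text{whenever $v$ is supported in an interval of length $a.$}
\end{equation}
The same is true for the functionals (\ref{Delta}).

Until the proof of Theorem~4, we rescale the variable $x$ so that $a=2.$ This multiplies $q,$ $h$ and
$\lambda$ by positive constants. The original condition $a\ge\pi/3$ becomes $L\le6.$

\smallskip
{\bf Proposition 2. }{\it If $q$ and $\tilde q$ are iso-bispectral, then the function
$\hat\sigma:=\sigma_q-\sigma_{\tilde q}=K_{\tilde q}-K_q$ vanishes for $x\le3$ and for $x\ge L-1.$ If, in
addition, $q\in{\cal R}$ and $\hat\sigma(x)=0$ for $x>5,$ then $\tilde q=q.$}

\smallskip
{\it Proof.} The two expressions for $\hat\sigma$ agree because $\omega(q)=\omega(\tilde q).$ By (\ref{W})
and (\ref{supp}), we have $\hat\sigma'=2h\hat\sigma$ for $x<3$ and for $x>L-1,$ while
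$\hat\sigma(2)=\hat\sigma(L)=0.$ This proves the first assertion. Under the additional hypotheses,
$\tilde q-q$ is supported in $[3,5].$ Then (\ref{short}) gives $W'(q)(\tilde q-q)=0,$ so $\tilde q=q.$
$\hfill\Box$

\smallskip
For $L\le6,$ it follows that every regular potential is determined by its two spectra. Together with
Proposition~1, this proves Theorems~1--3 in that range. From now on, let $L>6.$

We write $H^m=W_2^m[2,L]$ and $\langle f,g\rangle=\int fg\,dx.$ Gradients and transposed operators, the
latter marked by a star, refer to this bilinear form. The letter $C$ stands for various compact operators in
$X.$ We call a functional
$$
\Phi(q)=\Phi_0+\sum_{k\ge1}\int_{D_k}\Phi_k(t)\,q^{\otimes k}\,dt
$$
{\it admissible} if $\Phi_1\in X$ and, for $k\ge2,$ the kernel $\Phi_k$ belongs to $C^1(D_k)\cap W_2^2(D_k)$
and vanishes on the faces $r_2=0,\ldots,r_k=0.$ Terms with $D_k$ of measure zero are omitted.

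\smallskip
{\bf Proposition 3. }{\it Let $\Phi$ be admissible and $q\in X.$ Then $\nabla\Phi(q)-\Phi_1\in H^2,$ and
$\Phi''(q)(u,v)=\langle Au,v\rangle,$ where $A=A^*$ is bounded from $X$ to $H^2$ and satisfies
\begin{equation}\label{A}
(Au)''(x)=\kappa(x)u(x+2)+\kappa(x-2)u(x-2)+Cu(x).
\end{equation}
The function $\kappa$ is zero outside $[2,L-2].$ On this segment, it is continuous and equals
\begin{equation}\label{kappa}
\kappa(x)=\sum_{k\ge2}\sum_{p=2}^k\int\frac{\partial\Phi_k}{\partial t_p}\Big|_{t_{p-1}=x,\;t_p=x+2}\,
\prod_{i\ne p-1,p}q(t_i)\,dt_i,
\end{equation}
where each integral is taken over the corresponding section of $D_k.$}

\smallskip
{\it Proof.} Extend $\Phi_k,$ $k\ge2,$ by zero to the cube $[2,L]^k.$ The extension is Lipschitz, and
$$
Au(x)=\sum_{k\ge2}\sum_{i\ne l}\int\Phi_k\big|_{t_i=x}\,u(t_l)\,dt_l\prod_{p\ne i,l}q(t_p)\,dt_p.
$$
On the face $r_p=0,$ $2\le p\le k,$ put
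$\beta_p=\partial\Phi_k/\partial t_p=-\partial\Phi_k/\partial t_{p-1},$ and let $\beta_1=\beta_{k+1}=0.$
Inside the cube, the distribution $\partial^2\Phi_k/\partial t_i^2$ is the sum of an $L_2$-function and
$\beta_i\delta(r_i)+\beta_{i+1}\delta(r_{i+1}).$ The $L_2$-function contributes a Hilbert--Schmidt operator
to $(Au)''.$ A delta function linking $t_i$ with a variable other than $t_l$ contributes an integral operator
with kernel $O(|q(x\pm2)|),$ which is again Hilbert--Schmidt. The delta functions linking $t_i$ with $t_l$
give the first two terms of (\ref{A}). Continuity of $\kappa$ follows from (\ref{kappa}). Finally, by
homogeneity, the gradient of the $k$-th term of $\Phi$ is $A_kq/(k-1)\in H^2,$ where $A_k$ is the $k$-th term
of $A.$ $\hfill\Box$

\smallskip
{\bf Proposition 4. }{\it For $G\in H^1,$ the functional $\langle G,W(\cdot)\rangle$ is admissible. The
operator $N_q:=W'(q)^*-I$ is bounded from $X$ to $H^1$ and from $H^1$ to $H^2,$ and
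\begin{equation}\label{N}
(N_qG)'(x)=2hG(x)+\sigma_q(x-2)G(x-1)-K_q(x+2)G(x+1)+CG(x).
\end{equation}}

{\it Proof.} Let $G\in H^1.$ The kernels of $\langle G,W(\cdot)\rangle$ are $\Phi_1(t)=G(t)+2h\int_2^tG\,dx$
and
\begin{equation}\label{Phik}
\Phi_k=\int dm_{r_1}(x_1)\int_0^{r_2}dx_2\cdots\int_0^{r_k}G(k+1+x_1+\ldots+x_k)\,dx_k,\quad k\ge2.
\end{equation}
So $\Phi_k$ vanishes on the required faces. It is a linear combination of primitives of $G$ of orders $k-1$
and $k,$ evaluated at affine functions of $t.$ This proves admissibility. The gradient of the functional is
$G+N_qG,$ so Proposition~3 gives $N_qG\in H^2.$ By the closed graph theorem, $N_q:H^1\to H^2$ is bounded.

Now differentiate $N_qG$ once. No boundary terms arise, since the extended kernels are Lipschitz. For
$k\ge3,$ and for the part of $\Phi_2$ containing $h,$ the first derivatives of the kernel involve only
primitives of $G.$ These terms give integral operators with bounded kernels. The rest of $\Phi_2$ is
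$\int_{t_1+1}^{t_2-1}G\,dx+\theta\int_3^{t_2-t_1+1}G\,dx,$ and its contribution to $(N_qG)'(x)$ is
$$
\sigma_q(x-2)G(x-1)-K_q(x+2)G(x+1)+\theta\int_3^L\big(q(x+1-t)-q(x-1+t)\big)G(t)\,dt.
$$
The last operator is Hilbert--Schmidt. This proves (\ref{N}) for $G\in H^1.$ By density, (\ref{N}) holds on
$X,$ and $N_q:X\to H^1$ is bounded. $\hfill\Box$

\smallskip
We now introduce the additional number. In Case~2, put $\Psi(q,\mu)=\omega(q)-\mu.$ In Case~1, let
$\Psi(q,\mu)$ be the characteristic function of ${\cal L}_{1,j}(a,q)$ at $\lambda=\mu,$ that is, the
right-hand side of (\ref{Delta}) with $\varphi_0(x)=\cos\rho x.$ By Proposition~1, the uniqueness assertions
of Theorems~1 and~3 both concern the system
\begin{equation}\label{sys}
W(\tilde q)=W(q),\qquad \Psi(q,\mu)=0,\qquad \Psi(\tilde q,\mu)=0,
\end{equation}
and any $q$ and $\tilde q$ satisfying it are iso-bispectral. The functionals $\Psi(\cdot,\mu)$ and
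$\Psi_\mu(\cdot,\mu)$ are admissible with smooth kernels, so their gradients lie in $H^2.$

For $(q,\mu)\in{\cal R}\times{\mathbb C},$ put
\begin{equation}\label{G}
G=(I+N_q)^{-1}\nabla\Psi(q,\mu),\qquad \Phi=\Psi(\cdot,\mu)-\langle G,W(\cdot)\rangle.
\end{equation}
Since $G=\nabla\Psi-N_qG,$ the function $G$ belongs to $H^1$ and is holomorphic in $(q,\mu)$ with values in
$H^1.$ Thus, $\Phi$ is admissible. Denote by $\kappa(x;q,\mu)$ the function (\ref{kappa}) for this $\Phi$ at
the point $q.$ For each fixed $x,$ it is holomorphic on ${\cal R}\times{\mathbb C}.$

\smallskip
{\bf Proposition 5. }{\it Let $\mu(q)$ be holomorphic on a domain $V\subset{\cal R},$ and let
$\Psi(q,\mu(q))\equiv0.$ Then $\Psi_\mu(q,\mu(q))\not\equiv0,$ and $\kappa(x;q,\mu(q))\not\equiv0$ on $V$ for
each $x\in(2,3).$}

\smallskip
{\it Proof.} In Case~2, we have $\Psi_\mu=-1$ and $\mu(q)=\omega(q).$ As ${\cal R}$ is connected, it suffices
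to check that $\kappa(x;0,0)\ne0.$ For $q=0,$ formula (\ref{G}) gives $G(x)=e^{-2h(x-2)}.$ Then (\ref{kappa})
and (\ref{Phik}) yield
$$
\kappa(x;0,0)=-G(x+1)-G(3)-2h\int_3^{x+1}G(t)\,dt=-2e^{-2h}\ne0.
$$

In Case~1, let $\rho_0=(1-j)\pi/(2L)$ and $\mu_0=\rho_0^2.$ This is a simple zero of $\Psi(0,\cdot).$ For
$\lambda=\mu_0,$ we have $s^{(j)}(L-x)=c_0\cos\rho_0x$ with $c_0\ne0.$ So
$G(x)=c_0\cos\rho_0(x-2)\cos\rho_0x$ at the point $(0,\mu_0),$ and
$$
\kappa(x;0,\mu_0)=c_0\cos\rho_0(x-2)\cos\rho_0(x+2)-G(x+1)+G(3)=c_0\cos4\rho_0\ne0.
$$
It remains to show that a holomorphic function $f$ on ${\cal R}\times{\mathbb C}$ that vanishes on the graph
of $\mu(\cdot)$ also vanishes at $(0,\mu_0).$

For $v$ supported in $[L-2,L],$ we have
$$
\partial_v\Psi(q,\mu)=\int_{L-2}^Lv(t)\,y(t-2)\,s^{(j)}(L-t)\,dt,
$$
where $y$ solves (\ref{1}) with $\lambda=\mu,$ $y(0)=1,$ $y'(0)=0.$ Take $q_1\in V$ with $q_1\ne0$ a.e., and
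put $\mu_1=\mu(q_1).$ If the corresponding $y$ vanishes on an interval $J\subset(2,L),$ then by (\ref{1}) it
vanishes on $J-2.$ Since $y=\cos\rho x$ on $(0,2),$ it cannot vanish on any interval. We may therefore fix
$v$ with $\partial_v\Psi\ne0$ at both $(q_1,\mu_1)$ and $(0,\mu_0).$

The function $\Psi$ is affine along $v.$ Hence, the holomorphic map
$$
P(q,\mu)=\Big(q-\frac{\Psi(q,\mu)}{\partial_v\Psi(q,\mu)}\,v,\ \mu\Big)
$$
sends the domain $\{\partial_v\Psi\ne0\}$ into $\{\Psi=0\}$ and fixes both points. The set
$\Omega=P^{-1}({\cal R}\times{\mathbb C})$ is obtained from this domain by removing the zeros of a nontrivial
holomorphic function, so it is connected. Near $(q_1,\mu_1),$ the set $\{\Psi=0\}$ is a submanifold of
codimension one containing the graph of $\mu(\cdot),$ and so it coincides with this graph. Thus,
$f\circ P=0$ near $(q_1,\mu_1),$ and hence on $\Omega.$ In particular, $f(0,\mu_0)=0.$ $\hfill\Box$

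\smallskip
The next assertion is the main step.

\smallskip
{\bf Proposition 6. }{\it Let $V\subset{\cal R}$ be a domain. Suppose that holomorphic maps $\tilde q=T(q)$
and $\mu=\mu(q)$ satisfy (\ref{sys}) for all $q\in V.$ Then $T(q)\equiv q.$}

\smallskip
{\it Proof.} Differentiation gives $W'(\tilde q)T'(q)=W'(q).$ So $W'(\tilde q)$ is onto, and it is invertible
by the Fredholm alternative. Then $T'(q)$ is invertible too. By the identity theorem, we may shrink $V$ and
assume that $T$ maps it biholomorphically onto a domain in ${\cal R}.$

Put $B=T'(q)-I.$ Then
$$
B^*=(N_q-N_{\tilde q})(I+N_{\tilde q})^{-1},\qquad (I+N_{\tilde q})^{-1}=I-N_{\tilde q}(I+N_{\tilde q})^{-1}.
$$
By Proposition~4, the operator $B^*$ is bounded from $X$ to $H^1$ and from $H^1$ to $H^2,$ and
$$
(B^*g)'(x)=\hat\sigma(x-2)g(x-1)+\hat\sigma(x+2)g(x+1)+Cg(x),\quad g\in X,
$$
with $\hat\sigma$ as in Proposition~2. Transposing, we get
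\begin{equation}\label{B}
(B\psi')(x)=-\hat\sigma(x-1)\psi(x+1)-\hat\sigma(x+1)\psi(x-1)+C\psi(x),\quad \psi\in C_0^\infty(2,L).
\end{equation}

{\it Step 1: $\hat\sigma=0$ on $(5,6)$ for all $q\in V.$} Apply Proposition~5 to $\mu$ and to
$\mu\circ T^{-1}.$ By Baire's theorem, there is a dense set of $q\in V$ for which $\Psi_\mu(q,\mu(q))\ne0$
and $\kappa(x):=\kappa(x;\tilde q,\mu(q))\ne0$ at all rational $x\in(2,3).$ By continuity, it suffices to
consider such a $q.$ Let $G$ and $\Phi$ be given by (\ref{G}) at the point $(\tilde q,\mu(q)),$ and let $A$
be the operator of the form $\Phi''(\tilde q).$

Fix a real function $\chi\in C_0^\infty(2,3),$ let $n\to\infty,$ and put
$$
\psi_1(x)=\chi(x)e^{inx},\quad \psi_2(x)=\chi(x-1)e^{-in(x-1)},\quad v_l=\psi_l'',\quad
\tilde v_l=v_l+Bv_l,\quad l=1,2.
$$
Both $v_1$ and $v_2$ are supported in $(2,4).$ Therefore,
\begin{equation}\label{zero}
W''(q)(v_1,v_2)=0,\qquad \Psi_{qq}(q,\mu)(v_1,v_2)=0,\qquad \langle Av_1,v_2\rangle=0.
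\end{equation}
For each $g\in H^2,$ two integrations by parts give $\langle g,v_l\rangle=O(1)$ and
$\langle g,\tilde v_l\rangle=\langle g+B^*g,v_l\rangle=O(1).$ This applies to the gradients of $\Psi$ and
$\Psi_\mu.$ Differentiating the second equation in (\ref{sys}) once and twice and using (\ref{zero}), we
obtain $\mu'(q)v_l=O(1)$ and $\mu''(q)(v_1,v_2)=O(1).$ The second derivatives of the other two equations then
read
$$
\Psi_{qq}(\tilde q,\mu)(\tilde v_1,\tilde v_2)+\langle\nabla\Psi(\tilde q,\mu),T''(q)(v_1,v_2)\rangle=O(1),
$$
$$
W''(\tilde q)(\tilde v_1,\tilde v_2)+W'(\tilde q)T''(q)(v_1,v_2)=0.
$$
Pair the last equality with $G$ and subtract it from the preceding one. The terms with $T''$ cancel by
(\ref{G}), so $\langle A\tilde v_1,\tilde v_2\rangle=O(1).$ By (\ref{zero}), this means
\begin{equation}\label{three}
\langle Av_1,Bv_2\rangle+\langle Av_2,Bv_1\rangle+\langle ABv_1,Bv_2\rangle=O(1).
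\end{equation}

The functions $\psi_l$ and $n^{-1}\psi_l'$ are supported in $(2,4)$ and tend weakly to zero. Transposing
(\ref{A}), and applying (\ref{B}) to $\psi=\psi_l',$ we find that, in the norm of $X,$
$$
Av_l=\kappa(x-2)\psi_l(x-2)+o(1),\qquad n^{-1}Bv_l=-n^{-1}\hat\sigma(x+1)\psi_l'(x-1)+o(1).
$$
Divide (\ref{three}) by $n.$ The first term tends to $i\int_2^3\kappa(x)\hat\sigma(x+3)\chi^2(x)\,dx.$ The
second term tends to zero, since the principal parts of its factors are supported in $(5,6)$ and $(3,4).$ The
third term equals $\langle(B^*A(n^{-1}Bv_1))'',\psi_2\rangle.$ It also tends to zero, because $n^{-1}Bv_1$
tends weakly to zero, $A:X\to H^1$ is compact, and $B^*:H^1\to H^2$ is bounded. Hence,
$$
\int_2^3\kappa(x)\hat\sigma(x+3)\chi^2(x)\,dx=0
$$
for every $\chi.$ So the continuous function $\kappa(x)\hat\sigma(x+3)$ vanishes on $(2,3).$ As $\kappa\ne0$
on a dense subset of $(2,3),$ the claim follows.

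\smallskip
{\it Step 2: $\hat\sigma(x)=0$ for $x>5.$} Suppose that, for an integer $k\ge5,$ we have $\hat\sigma=0$ on
$(k,k+1)$ for all $q\in V.$ We prove the same for $(k+1,k+2).$ By Proposition~2, we may assume that
$k+1<L-1.$ Since $T(q)=q$ on $(k,k+1)$ identically in $q,$ every function in the range of $B$ vanishes on this
interval. Take $\psi=\chi e^{inx}$ with $\chi\in C_0^\infty(k-1,k)$ in (\ref{B}). As $\|C\psi\|\to0,$ we get
$\hat\sigma(x+1)\chi(x-1)=0$ for $x\in(k,k+1).$ Since $\chi$ is arbitrary, the induction is complete.

Proposition~2 now gives $T(q)=q.$ $\hfill\Box$

\smallskip
To pass from holomorphic families to individual potentials, we use the following Hilbert space version of a
standard fact of analytic geometry.

\smallskip
{\bf Proposition 7. }{\it Let $f$ be a holomorphic map from an open subset of $X\times{\mathbb C}^m$ to
${\mathbb C}^p.$ There is a thin set $E\subset X$ with the following property. If $f(q_0,z_0)=0$ and
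$q_0\notin E,$ then there is a holomorphic map $z(q)$ near $q_0$ with $z(q_0)=z_0$ and
$f(q,z(q))\equiv0.$}

\smallskip
{\it Proof.} We use induction on $m\ge0.$ By separability, we may assume that $f$ is defined on a product of
balls. If $f\equiv0,$ take $z(q)=z_0.$ Otherwise, the points $q$ with $f(q,\cdot)\equiv0$ form a thin set,
which we include in $E.$ This settles the case $m=0.$

At any remaining zero of $f,$ some derivative of $f$ in $z$ is nonzero. Taking one of the least order, we
find a function $g=\partial_z^\alpha f_i,$ $|\alpha|\ge0,$ and an index $l$ such that $g=0$ and
$\partial g/\partial z_l\ne0$ at this point. There are countably many pairs $(g,l).$ Each set
$\{g=0,\ \partial g/\partial z_l\ne0\}$ is covered by countably many holomorphic graphs expressing $z_l$
through $q$ and the other $m-1$ coordinates. Apply the induction hypothesis to the restriction of $f$ to each
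graph, and add the resulting thin sets to $E.$ $\hfill\Box$

\smallskip
{\it Proof of Theorems~1 and~3.} At any solution of (\ref{sys}), the operator $W'(\tilde q)$ is Fredholm, so
the Lyapunov--Schmidt reduction applies nearby. Namely, project the first equation onto the range of this
operator, and solve it for the component of $\tilde q$ in a complement of the kernel. This leaves finitely
many holomorphic equations $f(q,z)=0,$ where $z$ consists of $\mu$ and the kernel component of $\tilde q.$
Countably many such neighborhoods cover all solutions. Let $E$ be the union of $X\setminus{\cal R},$ the
hyperplane $\omega(q)=0,$ and the corresponding thin sets from Proposition~7.

If $q\notin E,$ then each solution $(q,\tilde q,\mu)$ of (\ref{sys}) belongs to a holomorphic family as in
Proposition~6. Hence, $\tilde q=q.$ Together with Proposition~1, this proves Theorem~1 and the second
assertion of Theorem~3.

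For the first assertion of Theorem~3, apply the same reduction to the equation $W(\tilde q)=W(q)$ alone. For
generic $q,$ every solution $\tilde q$ extends to a holomorphic map $T$ with $W\circ T=W.$ As at the beginning
of the proof of Proposition~6, it follows that $\tilde q$ is regular, so it is an isolated solution. Since
$W-I$ is a compact map, the solutions in a closed ball form a compact set. Thus, there are finitely many of
them. $\hfill\Box$

\smallskip
{\it Proof of Theorem~2.} It remains to construct the ball for $L>6,$ since a ball is not thin. It suffices to
find $m+1$ distinct real regular potentials with the same value of $W$: the inverse function theorem,
complex and real, then applies at each of them. We obtain these potentials by bifurcation from a line of
iso-bispectral potentials of the kind found in \cite{DB21}. All functions in this proof are real.

\smallskip
{\it Step 1: rescaling.} Fix $b>0$ with $4b<\min\{1,L-6\}.$ Let $\gamma(\xi)=\sin^2(\pi\xi/b)$ on $(2b,3b)$
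and $\gamma=0$ elsewhere. Put $c(x)=-\gamma'(x-6),$ so that $K_c(x)=\gamma(x-6).$ For $\tau\ne0,$ consider
the potentials
\begin{equation}\label{q}
q=\tau^{-1}u+p+\tau c,\qquad u\in L_2(3,5),\quad p\in L_2(5,5+4b).
\end{equation}
They are supported in $[3,7),$ so the terms with $k\ge3$ in (\ref{W}) vanish. The term with $k=2$ is
$Q(q,q),$ where $Q(u,v)=0$ for $x<3$ and
$$
Q(u,v)(x)=\sigma_u(x-1)K_v(x+1)-\int u(t)K_v(x+t-1)\,dt,\quad x>3.
$$
Note that $\int Q(u,v)\,dx=0,$ since $m_r$ has total mass zero in Case~1. By the definition of $D_2,$ only
$Q(u,p)$ and $Q(u,c)$ contribute to $Q(q,q).$ Hence, $W(q)=\tau^{-1}w_1+w_2+\tau c,$ where
$$
(w_1,w_2)={\cal W}_\tau(u,p):=\Big(u+Q(u,p)+\tau Q(u,c)\big|_{(3,5)},\ \ p(x)+\sigma_u(x-1)\gamma(x-5)\Big).
$$
The map ${\cal W}_\tau$ acts in $L_2(3,5)\oplus L_2(5,5+4b),$ and its derivative is the identity plus a
compact operator. It is also defined for $\tau=0.$ We shall solve
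\begin{equation}\label{W0}
{\cal W}_0(u,p)=(0,\,p_0+\varepsilon g)
\end{equation}
for suitable $p_0,$ $g$ and small $\varepsilon\ne0.$

\smallskip
{\it Step 2: reduction.} Regard $p$ as a function of $\xi=x-5\in(0,4b),$ and put
$$
k_p(\xi)=\int_\xi^\infty p(t)\,dt,\qquad M_pe(\xi)=\int_0^{4b}k_p(\xi+t)e(t)\,dt,\qquad u_3(\xi)=u(3+\xi).
$$
Up to a shift, $M_p$ is the compact Hermitian operator of \cite{DB21}, acting here in $L_2(0,4b).$ The
equation $u+Q(u,p)=0$ means that
$$
u_3=M_pu_3,\qquad u(4+\xi)=-\sigma_u(3+\xi)k_p(\xi),\quad 0<\xi<4b,
$$
and that $u=0$ elsewhere. It also implies $\int u\,dx=0,$ whence
$\sigma_u(4+\xi)=\int_\xi^{4b}\sigma_u(3+t)k_p(t)\,dt.$

Let $g$ be the indicator of $(3b,4b).$ Let $p_0$ be the positive multiple of the indicator of $(0,b)$ for
which the largest eigenvalue of $M_{p_0}$ is $1.$ This eigenvalue is simple. Indeed, the kernel is
nonnegative, so if $e$ is a corresponding eigenfunction, then so is $|e|$ by the variational principle. The
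function $|e|=M_{p_0}|e|$ is continuous, nonincreasing, and zero for $\xi\ge b.$ It is therefore positive near
$0,$ and then, by the same equality, on $[0,b).$ So every such $e$ keeps its sign on $[0,b),$ and no two of
them are orthogonal.

For $p$ near $p_0,$ this eigenvalue continues analytically to a simple eigenvalue $\eta(p)$ of $M_p,$ with an
eigenfunction $e_p$ normalized by $\int e_p\,d\xi=1.$ Setting $u_3=\alpha e_p,$ we obtain a solution of
(\ref{W0}) from each solution $(\alpha,p)$ of the system
\begin{equation}\label{red}
\eta(p)=1,\qquad
p(\xi)+\alpha\gamma(\xi)\int_\xi^{4b}k_p(t)\,dt\int_0^te_p(t')\,dt'=p_0(\xi)+\varepsilon g(\xi).
\end{equation}
If $\alpha\ne0$ and the solution of (\ref{red}) is nondegenerate, then so is that of (\ref{W0}). Indeed, let
$(\dot u,\dot p)$ lie in the kernel of ${\cal W}_0'(u,p).$ Then $(I-M_p)\dot u_3=\alpha M_{\dot p}e_p.$
Pairing with $e_p$ gives $\eta'(p)\dot p=0.$ Consequently, $\dot u_3=\dot\alpha e_p+\alpha\dot e_p$ for some
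number $\dot\alpha,$ where $\dot e_p$ is the derivative of $e_p$ along $\dot p.$ Linearizing the other
formulae above, we see that $(\dot\alpha,\dot p)$ solves the linearization of (\ref{red}). So it is zero, and
$\dot u=0.$

\smallskip
{\it Step 3: solution of (\ref{red}).} For $\varepsilon=0,$ the second equation has the solution $p=p_0$ for
every $\alpha,$ because $k_{p_0}=0$ on $(b,4b).$ Since $e_{p_0}$ also vanishes there, the derivative of the
left-hand side in $p$ at $p_0$ is
$$
\dot p\mapsto\dot p(\xi)+\alpha\gamma(\xi)\int_\xi^{4b}k_{\dot p}(t)\,dt.
$$
This is the identity plus a Volterra operator. Thus, for $\alpha$ in any fixed bounded interval and small
$\varepsilon,$ the second equation has an analytic solution
$p(\alpha,\varepsilon)=p_0+\varepsilon z''+O(\varepsilon^2),$ where
$$
z''+\alpha\gamma z=g,\qquad z(4b)=z'(4b)=0.
$$
Write $\eta(p(\alpha,\varepsilon))=1+\varepsilon f(\alpha,\varepsilon)$ with $f$ analytic. On $(0,2b),$ the
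function $k_{z''}=-z'$ is the constant $-z'(2b).$ Therefore,
$$
f(\alpha,0)=\frac{\langle M_{z''}e_{p_0},e_{p_0}\rangle}{\|e_{p_0}\|^2}=-\frac{z'(2b)}{\|e_{p_0}\|^2}.
$$
Since $z(3b)=b^2/2$ and $z'(3b)=-b,$ this is a characteristic function of the classical self-adjoint problem
$$
-z''=\alpha\gamma(\xi)z,\quad 2b<\xi<3b,\qquad z'(2b)=bz'(3b)+2z(3b)=0.
$$
So $f(\cdot,0)$ has infinitely many simple positive zeros. Any $m+1$ of them persist as simple zeros of
$f(\cdot,\varepsilon)$ for a small $\varepsilon\ne0.$ They give $m+1$ nondegenerate solutions of (\ref{red}),
and hence of (\ref{W0}). The latter are distinct, because $\alpha=\int_3^4u\,dx.$

\smallskip
{\it Step 4: conclusion.} By the implicit function theorem, these solutions persist and remain nondegenerate
when ${\cal W}_0$ in (\ref{W0}) is replaced by ${\cal W}_\tau$ with a small $\tau\ne0.$ Formula (\ref{q})
then gives $m+1$ distinct real potentials with the same $W(q).$ To see that they are regular, suppose that
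$W'(q)v=0$ with $v\ne0,$ and let $\beta$ be the right end of the support of $v.$ By (\ref{supp}), the function
$v=(I-W'(q))v$ vanishes for $x<3$ and for $x>\max\{\beta,6+4b\}-1.$ So $v$ is supported in $[3,5+4b],$ which
contradicts the nondegeneracy. $\hfill\Box$

\smallskip
{\it Proof of Theorem~4.} Return to $L=\pi,$ and denote by $W_a$ the map (\ref{W}) considered for $0<x<\pi.$
Its $k$-th kernel, extended by zero, has norm at most $M^k/\sqrt{k!}$ in $L_2((0,\pi)^{k+1}),$ with $M$
independent of $a\ge0.$ By dominated convergence, it tends in this norm to the kernel of $W_0$ as $a\to0.$
Formulae (\ref{Delta}) and (\ref{F}) remain valid for $a=0.$

Suppose that the theorem fails. Then there are $a_n\to0$ and iso-bispectral pairs $q_n\ne\tilde q_n$ with
norms at most $R.$ Put $v_n=(q_n-\tilde q_n)/\|q_n-\tilde q_n\|.$ Passing to a subsequence, we may assume that
$q_n,$ $\tilde q_n,$ $v_n$ converge weakly in $L_2(0,\pi)$ to $q,$ $\tilde q,$ $v.$ Their tensor products
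converge weakly too, so the integral terms in (\ref{W}) converge in norm. Hence, $W_0(q)=W_0(\tilde q)$ and
$\omega(q)=\omega(\tilde q).$ By (\ref{F}), the potentials $q$ and $\tilde q$ are iso-bispectral for $a=0,$
and Borg's theorem gives $\tilde q=q.$

Now divide the equality $W_{a_n}(q_n)-W_{a_n}(\tilde q_n)=0$ by $\|q_n-\tilde q_n\|.$ This expresses $-v_n$
as the sum of the same integral operators applied to the products
$q_n^{\otimes(i-1)}\otimes v_n\otimes\tilde q_n^{\otimes(k-i)},$ $1\le i\le k.$ So $v_n\to v$ in norm, and
$$
\|v\|=1,\qquad W_0'(q)v=0,\qquad \omega(v)=0.
$$
Denote by a dot the derivative at $q$ along $v$ for $a=0.$ By (\ref{F}), we have
$\dot\Delta_0=\dot\Delta_1=0.$

We finish with a linearized form of the classical uniqueness argument (cf. \cite[Chapter~1]{FY01}). Let
$\psi_0$ and $\psi_1$ solve $-\psi''+q\psi=\lambda\psi$ with $\psi_i^{(j)}(\pi)=\delta_{ij}.$ Then
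$\varphi=\Delta_0\psi_0+\Delta_1\psi_1,$ and so
$$
\dot\psi_0\psi_1-\psi_0\dot\psi_1=\frac{\dot\varphi\psi_1-\varphi\dot\psi_1}{\Delta_0}.
$$
For each $x,$ the left-hand side is entire in $\lambda.$ By the standard estimates of solutions, the
right-hand side is $O(\rho^{-1})$ on a sequence of expanding circles. So both sides vanish, that is, the
derivative of $\psi_0/\psi_1$ along $v$ is zero wherever $\psi_1\ne0.$ Since
$(\psi_0/\psi_1)'=-\psi_1^{-2},$ we get $\dot\psi_1=0.$ Differentiating the equation for $\psi_1$ along $v$
now gives $v\psi_1=0.$ Thus, $v=0,$ which contradicts $\|v\|=1.$ $\hfill\Box$

\end{document}
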